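# Tabulation samples are truly random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlgaard, Knudsen, Rotenberg and Thorup proved that mixed tabulation hashing is *locally uniform*: if some output bits select a small set of keys, then the other bits are fully random on those keys. With tables of size $s$ and $d$ derived characters, their failure probability is $O(s^{1-\lfloor d/2\rfloor})$. We prove that the selection itself is also random. The selected keys, together with their complete hash values, are within total variation distance $O(\mu^2/s^d)$ of the outcome under a fully random function. Here $\mu\le(1-\varepsilon)s/2$ is the expected sample size, and the bound is optimal. We also obtain the optimal failure probability in the original theorem, and a total variation bound with explicit constants for tornado tabulation. Finally, we show that constant time and $O(k+u^\eta)$ space reproduce the distribution of a $k$-bin MinHash or HyperLogLog sketch over a universe of size $u$, up to polynomially small error.

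## 1. Introduction

### 1.1 Setting

Keys lie in $\Sigma^c$, where $s=|\Sigma|$ is a power of two. Characters and hash values are bit strings, and $+$ on them denotes XOR. The set of hash values is $\mathcal R$, and $R=|\mathcal R|$. We write $f$ for a fully random function into $\mathcal R$, and $\Delta(\cdot,\cdot)$ for total variation distance.

A *letter* is a pair (position, character). We identify a key with its set of letters, and a set of letters with its indicator vector over $\mathbb F_2$. A *simple tabulation* function is a uniformly random linear map on these vectors.

*Mixed tabulation* [5] uses independent simple tabulation functions $g_1,\dots,g_d:\Sigma^c\to\Sigma$. Put $g=(g_1,\dots,g_d)$, and let $v_x$ be the vector of the *derived key* $(x,g(x))\in\Sigma^{c+d}$. Then
$$h(x)=Tv_x,\tag{1}$$
where $T$ is an independent, uniformly random linear map into $\mathcal R$. Evaluation takes $c+d$ lookups in tables of size $s$. *Tornado tabulation* [2] also has the form (1), with a different random derived key in $\Sigma^{c+d}$.

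A **selector** on a key set $X$ consists of a possibly empty set $Q\subseteq X$ of *query keys* and a *window* $A_x\subseteq\mathcal R$ for each $x\in X$. Query keys have $A_x=\mathcal R$. The other windows are arbitrary and may depend on $h|_Q$. A key $x$ is *selected* if $h(x)\in A_x$. The **view** of $h$ is
$$V(h)=\{(x,h(x)):x\in X,\ h(x)\in A_x\}.$$
Let $p_x$ be the maximum of $|A_x|/R$ over all values of $h|_Q$. The **mass** of the selector is $\sum_xp_x$. Without query keys, this is the expected number of selected keys. The set $X$ may be the whole universe.

A set of keys is *peelable* if every nonempty subset $U$ contains a key $y$ such that, for some $i$, no other key of $U$ has the value $g_i(y)$. The vectors $v_y$ of a peelable set are linearly independent.

### 1.2 Previous results

**Mixed tabulation.** The main technical theorem of Dahlgaard, Knudsen, Rotenberg and Thorup [5, Theorem 4] selects keys by prescribing some of their hash bits. If the mass is at most $(1-\varepsilon)s$, then the remaining bits are fully random on the selected keys, except with probability $O(s^{1-\lfloor d/2\rfloor})$.

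For $k\le s/(4d\log s)$, they deduce that the tails of $k$-partition estimators are bounded by those of a fully random experiment on a *perturbed input*, plus $\tilde O(s^{1-\lfloor d/2\rfloor})$ [5, Theorems 2 and 3]. Houen and Thorup [6] later proved moment bounds for mixed tabulation that are within constant factors of the fully random ones.

**Tornado tabulation.** Bercea, Beretta, Klausen, Houen and Thorup introduced tornado tabulation and selection relative to query keys. They proved the following.

> **Fact A** [2, Theorem 4]. For tornado tabulation with $s\ge2^8$ and a selector of mass $\nu\le s/2$, the vectors $v_x$ of the selected keys are linearly dependent with probability at most $7\nu^3(3/s)^{d+1}+2^{-s/2}$.

They also obtained the Chernoff upper tail for the number of selected keys. The lower tail is harder, because it concerns the keys that are not selected. It is the subject of Aamand, Bercea, Houen, Klausen and Thorup [1]. For mean $\mu$, relative deviation $\delta$, and $s\ge2^{16}(d-3)^2$, they prove

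- the lower tail bound $3e^{-\delta^2\mu/7}$ when $s/4\le\mu\le s/2$, and
- the two-sided bound $5e^{-\delta^2\mu/3}$ when $\mu\le s/278$.

Both carry an additive error of order $(c+d)(3/s)^{d-3}\ln s$.

These results control the unused hash bits and the tails of counts. They do not determine the distribution of the sample.

**Bounded independence.** Distributional guarantees are available from high independence. For example, $\Theta(k+\log(1/\delta))$-independence is necessary and sufficient for $k$-min-wise hashing with error $\delta$ [3]. However, constant-time $k$-independent hashing on a universe of size $u$ needs space $k(u/k)^{\Omega(1)}$ [9], and the construction of [4] uses space $ku^\eta$.

### 1.3 New results

Throughout, $c,d,q$ and $\varepsilon\in(0,1)$ are constants. Implicit constants depend only on them.

**Theorem 1.** *Let $h$ be mixed tabulation. Consider a selector with at most $q$ query keys and mass at most $\mu$, where $\mu\ge1$.*

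*(a) If $\mu\le(1-\varepsilon)s/2$, then*
$$\Delta(V(h),V(f))=O(\mu^2/s^d).$$

*(b) If $\mu\le(1-\varepsilon)s$, then the selected set is peelable except with probability $O(\mu^2/s^d)$. In particular, if the selection reads only certain bit positions of the hash values, then with the same failure probability the remaining bits are fully random on the selected keys.*

*(c) For $c,d\ge2$ and $\mu\ge4$, both bounds are optimal up to constant factors. For (a), the lower bound holds whenever $R\ge4s^d$.*

Part (b) improves the error in [5, Theorem 4] from $O(s^{1-\lfloor d/2\rfloor})$ to $O(s^{2-d})$, over its whole range. For $\mu=\Theta(s)$, mixed tabulation therefore attains the order of Fact A, and allows nearly twice the mass.

Part (a) is the main result. Every statistic of the sample has its fully random distribution, up to $O(\mu^2/s^d)$. To our knowledge, no such statement was known for mixed or tornado tabulation.

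Next, let $k\le R$ be a power of two. Split each hash value into a *bin*, one of $k$, and a *local value* in $\{0,\dots,R/k-1\}$. The *sketch* $S_h(X)$ records, for each nonempty bin, the least local value and the keys of $X$ that attain it. It determines the HyperLogLog registers and the $k$-partition MinHash estimator of [5].

**Theorem 2.** *Let $h$ be mixed tabulation, and let $|X|\le R$.*

*(a) If $k\le s/(4d\ln s)$, then $\Delta(S_h(X),S_f(X))=O(s^{2-d})$.*

*(b) If $k\le s/8$ and $d\ge6c$, then $\Delta(S_h(X),S_f(X))=O(s^{2-d/(2c)})$.*

Part (a) removes the perturbation of the input from [5, Theorem 2] and reduces its error. Part (b) removes the logarithmic overhead in space; we do not claim that its exponent is optimal.

Given constants $\eta,\gamma>0$, take $c\ge1/\eta$, $s=\Theta(k+u^{1/c})$, and $d$ a large constant. Part (b) then gives constant time, $O(k+u^\eta)$ words of space, and distance $O(u^{-\gamma})$. The term $k$ is necessary (Section 5).

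The method also gives explicit constants for tornado tabulation.

**Theorem 3.** *Let $h$ be tornado tabulation with $s\ge2^8$. For a selector of mass $\mu$ without query keys, put $\nu=2\mu+1$. If $\nu\le s/2$, then*
$$\Delta(V(h),V(f))\le7\nu^4(3/s)^{d+1}+\nu2^{-s/2}\le36(3/s)^{d-3}+s2^{-s/2}.$$

Thus for $\mu\le s/4-1$, the size of a threshold sample is binomial up to this additive error. In particular, it has the usual lower tail $e^{-\delta^2\mu/2}$. Compared with [1], we obtain the whole distribution, save the factor $(c+d)\ln s$ in the main error term, and need only $s\ge2^8$.

The proofs have two ingredients. Section 2 bounds the total variation distance by the expected rank deficiency of a sample of twice the mass. Section 3 bounds this deficiency optimally for mixed tabulation.

Besides Fact A, we use one external result, and only for Theorem 2(b).

> **Fact B** [10, Theorem 1(a)]. If $d\ge6c$, then with probability $1-o(s^{2-d/(2c)})$ over $g$, every set of at most $s^{1/(5c)}$ keys is peelable.

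## 2. From rank to total variation

In this section the vectors $v_y$ are arbitrary and fixed, and $h(y)=Tv_y$ with $T$ uniform. For a set $Z$ of keys, let $\langle Z\rangle$ be the span of $\{v_y:y\in Z\}$, and put
$$\operatorname{null}(Z)=|Z|-\dim\langle Z\rangle.$$

The idea is to add $w$ to one hash value by a rank-one change of $T$. This also adds $w$ to many other hash values. But we only have to protect the few keys for which the change would be visible.

**Lemma 4 (switching).** *Fix a key set $X'$, a key $x\notin X'$, and $w\in\mathcal R$. Let a statistic $\sigma(h)$ and a set $Z(h)\subseteq X'$ be functions of $h|_{X'}$. Suppose that neither changes when $w$ is added to the hash values of any keys outside $Z(h)$.*

*Then $h$ can be coupled with an identically distributed $h'$ such that $\sigma(h')=\sigma(h)$ and*
$$h'(x)=\begin{cases}h(x)+w&\text{if }v_x\notin\langle Z(h)\rangle,\\ h(x)&\text{otherwise.}\end{cases}$$

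*Proof.* For each $Z\subseteq X'$ with $v_x\notin\langle Z\rangle$, fix a linear functional $\phi_Z$ that vanishes on $\langle Z\rangle$ and has $\phi_Z(v_x)=1$. For all other $Z$, put $\phi_Z=0$. Define
$$T'v=Tv+\phi_{Z(h)}(v)\,w,\qquad h'(y)=T'v_y.$$
This adds $w$ only to hash values of keys outside $Z(h)$. Hence $\sigma(h')=\sigma(h)$ and $Z(h')=Z(h)$. The second equality shows that $T\mapsto T'$ is an involution, so $T'$ is uniform. ∎

Given a selector and $w\in\mathcal R$, define
$$Z_w=\{y\in X:h(y)\in A_y\cup(A_y+w)\}.$$
For fixed $w$, this is the selected set of a selector with the same query keys and at most twice the mass.

**Proposition 5.** *For every selector, with $w$ uniform in $\mathcal R$ and independent of $T$,*
$$\Delta(V(h),V(f))\le\mathbb E\operatorname{null}(Z_w).$$

*Proof.* We use a hybrid argument. List $X$ as $x_1,\dots,x_n$, with the query keys first. Let $h_j$ agree with $h$ on the first $j$ keys and with an independent $f$ on the rest.

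Fix $j$. Put $X'=\{x_1,\dots,x_{j-1}\}$, and let $\sigma$ be the part of $V(h)$ that concerns $X'$. It determines $A_{x_j}$. For $a\in\mathcal R$, put $[a]=a$ if $a\in A_{x_j}$, and $[a]=\bot$ otherwise.

The value $h(x_j)+w$ is uniform and independent of $h$. So the distributions of $V(h_j)$ and $V(h_{j-1})$ arise by applying one and the same random procedure to
$$(\sigma,[h(x_j)])\qquad\text{and}\qquad(\sigma,[h(x_j)+w]),\tag{2}$$
respectively.

For each $w$, apply Lemma 4 with $x=x_j$ and $Z(h)=Z_w\cap X'$. Its hypothesis holds for the following reasons. The query keys in $X'$ belong to $Z(h)$, so the windows of $X'$ do not move. A key outside $Z_w$ stays outside $Z_w$, and hence unselected, when $w$ is added to its value.

The pair $(\sigma,[h'(x_j)])$ is distributed as the first pair in (2). It equals the second pair if $v_{x_j}\notin\langle Z_w\cap X'\rangle$. It also equals the second pair if $x_j\notin Z_w$, since then both brackets are $\bot$. Therefore
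$$\Delta(V(h_j),V(h_{j-1}))\le\Pr\big[x_j\in Z_w\text{ and }v_{x_j}\in\langle Z_w\cap\{x_1,\dots,x_{j-1}\}\rangle\big].$$
The number of indices $j$ for which this event holds is exactly $\operatorname{null}(Z_w)$. Sum over $j$. ∎

By averaging, Proposition 5 also holds when the vectors are random and independent of $T$.

## 3. Peeling with the optimal probability

In this section, letters are those of the original keys. Let $\operatorname{del}(Z)$ be the least number of keys whose deletion makes $Z$ peelable. For mixed tabulation, $\operatorname{null}(Z)\le\operatorname{del}(Z)$.

Fix a set $P^*$ of at most $cq$ letters. A sequence of keys is *fresh* if each key has a letter that lies neither in $P^*$ nor in an earlier key. Put $L=\lceil\ln^2s\rceil$.

**Proposition 6.** *Let $p_y\in(0,1]$ for $y\in X$, with $\sum_yp_y\le\mu$ and $1\le\mu\le(1-\varepsilon)s$. Let $Z\subseteq X$ be a random set, possibly dependent on $g$, such that*
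$$\Pr[z_1,\dots,z_m\in Z\mid g]\le p_{z_1}\cdots p_{z_m}\tag{3}$$
*for every fresh sequence in $X$ with $m\le L+1$. Then $\mathbb E\operatorname{del}(Z)=O(\mu^2/s^d)$.*

As in [5, 8, 10], we follow collisions and count descriptions, using that a key made of known letters is cheap to describe. The argument of [5] gains a factor $1/s$ from each pair of derived characters. The extremal chain below lets us gain this factor from each single one.

### 3.1 An extremal chain

Call the elements of $[d]=\{1,\dots,d\}$ *colours*. An *$i$-partner* of $y$ is a key $y'\ne y$ with $g_i(y')=g_i(y)$. For $I\subseteq[d]$, a nonempty set $U$ is *$I$-closed* if each of its keys has an $i$-partner in $U$ for every $i\in I$. A set is peelable exactly when it has no $[d]$-closed subset.

For a set $K$ of letters, define
$$p(K)=\sum_{y\in X:\ y\supseteq K}p_y.$$
This is at most $\mu$, and it is nonincreasing in $K$.

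Let $U\subseteq X$ be $[d]$-closed. Put $U_d=U$ and $I_d=[d]$. For $j=d,\dots,2$, consider all pairs $(U',I')$ such that
$$U'\subseteq U_j,\qquad I'\subset I_j,\qquad|I'|=j-1,\qquad U'\text{ is }I'\text{-closed}.$$
Such pairs exist, since we may take $U'=U_j$. Let $(U_{j-1},I_{j-1})$ be one that minimizes $p(\bigcap_{y\in U'}y)$.

Put $K_j=\bigcap_{y\in U_j}y$ and $I_0=\emptyset$. Choose a *root* $y_0\in U_1$. Then
$$K_d\subseteq\dots\subseteq K_1\subseteq y_0,$$
and every $p(K_j)$ is positive.

### 3.2 Exploration

We explore $U$ in steps $t=1,2,\dots$, grouped into phases $j=1,\dots,d$. We maintain a set $P_t$ of known letters, starting from $P_0=P^*\cup y_0$.

Step $t$ takes an *edge* $(i_t,a_t,b_t)$, consisting of a colour and two keys, and sets
$$N_t=b_t\setminus P_{t-1},\qquad P_t=P_{t-1}\cup N_t.$$
Note that $|P_t|=O(t)$. Let $D_i$ be the span of the vectors $a_\tau+b_\tau$ over the steps $\tau$ of colour $i$ taken so far.

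In phase $j$, an edge $(i,a,b)$ is *available* if

- $i\in I_j$, and $a,b\in U_j$ are $i$-partners;
- all letters of $a$ are known; and
- $a+b\notin D_i$.

We only take available edges. The first edge of phase $j$ has the colour in $I_j\setminus I_{j-1}$, and goes from $y_0$ to a partner in $U_j$. It is available because this colour has not been used.

A letter $\alpha$ is *$t$-heavy* if $p(\{\alpha\})\ge s/t^{2c+3}$. Since $\sum_\alpha p(\{\alpha\})\le cs$, there are at most $ct^{2c+3}$ such letters. A step $\tau$ is *$t$-cheap* if all letters of $N_\tau$ are $t$-heavy; this includes the case $N_\tau=\emptyset$. A $t$-cheap step is also $t'$-cheap for all $t'\ge t$.

After step $t$ of phase $j$, test the following conditions in order. If one holds, the phase ends.

- **(E1)** At least $j-1$ of the steps $1,\dots,t$ are $t$-cheap.
- **(E2)** $p(K_j\cup N_t)\ge p(K_{j-1})$.

In particular, phase 1 ends by (E1) after one step.

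**Claim.** *If neither condition holds, then $N_t\ne\emptyset$ and some edge is available.*

*Proof.* Here $j\ge2$. If $N_t=\emptyset$, then (E2) holds because $K_j\subseteq K_{j-1}$.

Suppose that no edge is available. Let
$$F=\{y\in U_j:y\setminus P_{t-1}=N_t\}.$$
This set contains $b_t$. Take $y\in F$, a colour $i\in I_j\setminus\{i_t\}$, and an $i$-partner $y'\in U_j$ of $y$. All letters of $y$ are known and $(i,y,y')$ is unavailable, so $y+y'\in D_i$. Since $i\ne i_t$, the vectors in $D_i$ are supported on $P_{t-1}$. Hence $y'\in F$.

Thus $F$ is $(I_j\setminus\{i_t\})$-closed, and it was a candidate for $U_{j-1}$. All its keys contain $K_j\cup N_t$. By minimality,
$$p(K_j\cup N_t)\ge p\Big(\bigcap_{y\in F}y\Big)\ge p(K_{j-1}),$$
which is (E2). ∎

Each step of phase $j$ also receives a *representative* $y_t\in U_j$ with $y_t\setminus P_{t-1}=N_t$. If the step ends the phase, put $y_t=b_t$.

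Otherwise (E1) fails, so at least two colours in $I_j$ have no $t$-cheap step. Let $i$ be the least such colour different from $i_t$. Let $b'\in U_j$ be an $i$-partner of $b_t$. There are two cases.

- **Regular step.** The edge $(i,b_t,b')$ is available. Take it next, and put $y_t=b_t$.

- **Irregular step.** The edge is unavailable. Then $b_t+b'\in D_i$, so $b_t+b'$ is the sum of the vectors $a_\tau+b_\tau$ over a nonempty set of steps $\tau<t$ of colour $i$. In particular, $b'\setminus P_{t-1}=N_t$.

  Let $\tau$ be the last step in this sum. Each letter of $N_\tau$ occurs exactly once in the sum, so it belongs to $b_t$ or to $b'$. One of these letters is not $t$-heavy, because step $\tau$ is not $t$-cheap. Hence we can choose $y_t\in\{b_t,b'\}$ containing *a letter of $P_{t-1}$ that is not $t$-heavy*. Take any available edge next.

We stop when phase $d$ ends, or after processing step $L$, whichever comes first. The exploration is *complete* if phase $d$ has ended, and *truncated* otherwise. Let $r\le L$ be the number of steps.

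In a complete exploration we mark exactly $d$ steps. Let $J$ be the last phase ended by (E1), and let $t_J\ge J$ be its last step.

1. Mark $J-1$ of the $t_J$-cheap steps among $1,\dots,t_J$ as *cheap*.
2. Mark one other step among $1,\dots,t_J$ as the *anchor*.
3. For each $j>J$, mark the last step of phase $j$ as *closing*. It satisfies (E2).

If $J<d$, then the anchor is not $t_J$-cheap, since otherwise phase $J+1$ would have ended by (E1) at its first step. Therefore
$$J<d\quad\Longrightarrow\quad\text{the anchor }t\text{ has }N_t\ne\emptyset\text{ and }y_t\supseteq K_J.\tag{4}$$

### 3.3 Counting

The *trace* of an exploration consists of a header and one record for each step.

- The header lists $y_0$, $r$, the sets $I_j$ and $K_j$, the steps at which phases end, and the marks.
- Record $t$ is $(y_t,b_t,a_{t+1},i_{t+1})$. The last two entries are omitted when step $t$ ends phase $d$.

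The header determines $a_1$ and $i_1$. Write $\operatorname{poly}(r)$ for a bound $Cr^C$ with $C$ constant. Given $y_0$ and $r$, there are $\operatorname{poly}(r)$ headers, because each $K_j$ is a subset of $y_0$.

Let $\mathcal T$ be the set of all traces that can arise for any $g$ and any $[d]$-closed $U\subseteq X$. This set is not random. A trace *occurs* if $y_0,\dots,y_r\in Z$ and $g_{i_t}(a_t)=g_{i_t}(b_t)$ for all $t\le r$.

Every $[d]$-closed subset of $Z$ contains the root of an occurring trace. Deleting all these roots makes $Z$ peelable. So $\operatorname{del}(Z)$ is at most the number of occurring traces.

Put $\pi_0=p_{y_0}$ if $y_0\not\subseteq P^*$, and $\pi_0=1$ otherwise. For $t\ge1$, put $\pi_t=p_{y_t}$ if $N_t\ne\emptyset$, and $\pi_t=1$ otherwise.

Within each colour, the vectors $a_t+b_t$ are linearly independent. Thus the $r$ collisions have probability exactly $s^{-r}$. The keys whose factors $p_{y_t}$ we kept form a fresh sequence. By (3),
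$$\mathbb E\operatorname{del}(Z)\le\sum_{\mathcal T}\pi_0\prod_{t=1}^r\frac{\pi_t}{s}.\tag{5}$$

Fix a header and the first $t-1$ records. The *cost* of step $t$ is the sum of $\pi_t/s$ over all possible $t$-th records. Once $N_t$ is given, there are only $\operatorname{poly}(r)$ records, since all keys in the record are subsets of $P_t$. We now bound the costs.

**Any step.** Either $N_t=\emptyset$, or we sum $p_{y_t}$ over $y_t$, which determines $N_t$. The cost is at most $\operatorname{poly}(r)(1+\mu)/s\le\operatorname{poly}(r)\mu/s$.

**A marked cheap step.** The set $N_t$ consists of at most $c$ letters, all $r$-heavy. The cost is at most $\operatorname{poly}(r)/s$.

**The anchor, when $J<d$.** By (4), the cost is at most $\operatorname{poly}(r)\,p(K_J)/s$.

**The closing step of phase $j$.** Each key has $2^c$ subsets, so
$$\sum_Np(K_j\cup N)\le2^cp(K_j).$$
Hence at most $2^cp(K_j)/p(K_{j-1})$ sets $N$ satisfy (E2). The cost is at most
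$$\frac{\operatorname{poly}(r)}{s}\cdot\frac{p(K_j)}{p(K_{j-1})}.$$

**A step that does not end a phase.** Here $\pi_t=p_{y_t}$. A regular record is determined by $y_t$, because $b_t=a_{t+1}=y_t$ and $i_{t+1}$ is given by a fixed rule. Regular records therefore contribute at most $\mu/s$.

In an irregular record, $y_t$ contains a letter of $P_{t-1}$ that is not $t$-heavy. The sum of $p_{y_t}$ over these keys is at most $|P_{t-1}|\,s/t^{2c+3}$. The other entries have at most $d|P_t|^{2c}$ possibilities. So irregular records contribute $O(t^{-2})$, and the cost is at most
$$1-\varepsilon+O(t^{-2}).\tag{6}$$

All these bounds depend only on the header and on $t$. We may therefore sum over the records from last to first and multiply the bounds.

In a complete trace, the $d$ marked steps together cost at most $\operatorname{poly}(r)\mu/s^d$. For $J=d$, this follows from the general bound applied to the anchor. For $J<d$, it follows from the telescoping product
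$$p(K_J)\prod_{j=J+1}^d\frac{p(K_j)}{p(K_{j-1})}=p(K_d)\le\mu.$$

In any trace, at most $d$ unmarked steps end a phase, and each costs at most $\operatorname{poly}(r)$. At least $r-2d$ other unmarked steps remain. By (6) and the convergence of $\sum t^{-2}$, they together cost $O((1-\varepsilon)^r)$.

Finally, $\sum_{y_0}\pi_0\le\mu+(cq)^c=O(\mu)$. Adding the complete and the truncated traces in (5) gives
$$\mathbb E\operatorname{del}(Z)\le O(\mu)\left(\frac{\mu}{s^d}\sum_{r\ge1}\operatorname{poly}(r)(1-\varepsilon)^r+\operatorname{poly}(L)(1-\varepsilon)^L\right)=O\!\left(\frac{\mu^2}{s^d}\right).$$
This proves Proposition 6. ∎

Taking $Z=X$ and $p_y=1$ shows that simple tabulation is peelable on any $n\le(1-\varepsilon)s$ keys, except with probability $O(n^2/s^d)$. This improves Theorem 7 of [5], and hence also its Theorem 5 on double tabulation.

## 4. Proofs of Theorems 1 and 3

**Proof of Theorem 1(a) and (b).** Consider a selector of mass at most $\mu\le(1-\varepsilon)s$, and let $Z$ be its selected set. Discard the keys with $p_x=0$. Let $P^*$ be the set of letters of the query keys.

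Condition on $g$, and on the values of $T$ on $P^*$ and on all derived letters. This fixes $h|_Q$, and hence all windows. Each key of a fresh sequence uses an unexposed table entry that no earlier key uses. The hash values of the sequence are therefore independent and uniform, which gives (3).

By Proposition 6,
$$\mathbb E\operatorname{null}(Z)\le\mathbb E\operatorname{del}(Z)=O(\mu^2/s^d).\tag{7}$$
Markov's inequality gives the first statement of (b). For the second, condition on $g$ and on the rows of $T$ that the selection reads. The other rows remain uniform, so they are fully random on any linearly independent set of vectors.

For (a), apply (7) to each $Z_w$, whose mass is at most $2\mu\le(1-\varepsilon)s$. Then use Proposition 5. ∎

**Proof of Theorem 1(c).** We use the standard hard input for tabulation (see, for example, [5]). Put $m=\lfloor\mu/2\rfloor$. Let $X$ consist of the keys $x_{i,a}=(i,a,0,\dots,0)$, where $i\in\{0,1\}$ and $a$ ranges over $m$ characters. Let every window be $\mathcal R$. Put
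$$\lambda=\binom m2s^{-d}\le1.$$

The $m$ values $g(x_{0,a})$ are independent and uniform in $\Sigma^d$. So with probability at least $1-e^{-\lambda}\ge\lambda/2$, we have $g(x_{0,a})=g(x_{0,b})$ for some $a\ne b$. Then also $g(x_{1,a})=g(x_{1,b})$. The four derived keys sum to zero, and hence so do their hash values. This proves the lower bound for (b).

Under $f$, some quadruple of this form has hash values summing to zero with probability at most $\binom m2/R\le\lambda/4$. Thus
$$\Delta(V(h),V(f))\ge\lambda/4=\Omega(\mu^2/s^d).\qquad∎$$

**Proof of Theorem 3.** Fix $w$, and put $B_y=A_y\cup(A_y+w)$. Let $\mathcal D$ be the event $\operatorname{null}(Z_w)>0$. Since $\operatorname{null}(Z_w)\le|Z_w|\mathbf 1_{\mathcal D}$,
$$\mathbb E\operatorname{null}(Z_w)\le\sum_{x\in X}\sum_{a\in B_x}\frac1R\Pr[\mathcal D\mid h(x)=a].$$

Adding an independent uniform value to every entry of one table of $T$ preserves the distribution of $T$. It also adds that value to every hash value. Hence the law of $(v,h)$ conditioned on $h(x)=a$ equals the unconditional law of $(v,\,h+h(x)+a)$.

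So $\Pr[\mathcal D\mid h(x)=a]$ is the probability of linear dependence for the selector with query key $x$ and windows $B_y+a+h(x)$ for $y\ne x$. This selector has mass at most $\nu$, and Fact A applies.

Now use $\sum_x|B_x|/R\le\nu$ and Proposition 5. The second inequality in the theorem follows from $\nu\le s/2$ and $7(3/2)^4<36$. ∎

## 5. Sketches: proof of Theorem 2

We may assume that $s$ is large, that $d\ge3$, and that $n=|X|\ge1$. Put $M=R/k$.

**Part (a).** Select the keys whose local value is less than
$$\ell=\min\{M,\lceil(d-1)(R/n)\ln s\rceil\}.$$
The mass is $nk\ell/R\le k((d-1)\ln s+1)\le s/4$. By Theorem 1(a), we can couple $h$ and $f$ so that their views agree except with probability $O(s^{2-d})$.

The view determines the sketch if $\ell=M$, or if every bin contains a selected key. For $\ell<M$, the latter fails under $f$ with probability at most
$$k(1-\ell/R)^n\le ks^{1-d}\le s^{2-d}.\qquad∎$$

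**Part (b).** Fixed windows would now have too much mass. Instead, we apply the switching lemma to the sketch itself.

Put $\kappa=\lfloor s^{1/(5c)}\rfloor$, and call $g$ *good* if the conclusion of Fact B holds. Conditioned on a good $g$, the function $h$ is $\kappa$-independent.

List $X$ as $x_1,\dots,x_n$. Fix $j$ and $w$, and put
$$X'=\{x_1,\dots,x_{j-1}\},\qquad n'=j-1,\qquad\sigma=S_h(X').$$
Let $A$ be the set of hash values $a$ such that no key of $X'$ lies in the bin of $a$ with a strictly smaller local value. This set is determined by $\sigma$. Define
$$Z_{j,w}=\{y\in X':h(y)\in A\cup(A+w)\}.$$

All keys attaining a minimum belong to $Z_{j,w}$. For $y\in X'\setminus Z_{j,w}$, each of $h(y)$ and $h(y)+w$ lies strictly above the minimum of a nonempty bin. Adding $w$ to the values of such keys changes neither $\sigma$ nor $Z_{j,w}$, so Lemma 4 applies.

As in Proposition 5, replace $h$ by $f$ one key at a time. The $j$-th replacement compares $(\sigma,h(x_j))$ with $(\sigma,h(x_j)+w)$ for uniform $w$. Doing this for each good $g$ gives
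$$\Delta(S_h(X),S_f(X))\le\Pr[g\text{ not good}]+\sum_{j=1}^n\max_w\Pr\big[g\text{ good},\ v_{x_j}\in\langle Z_{j,w}\rangle\big].\tag{8}$$

**Lemma 7.** *Suppose that $g$ is good and $n'>3s/4$. For every $W\subseteq X'$ of size $m$, where $1\le m\le L+1$,*
$$\Pr[W\subseteq Z_{j,w}\mid g]\le\big(3s/(4n')\big)^m.$$

*Proof.* Take a union bound over the $2^m$ ways to choose $w_y\in\{0,w\}$ for each $y\in W$. For a fixed choice, the values $a_y=h(y)+w_y$ are independent and uniform. We bound the probability that they all lie in $A$.

Let $D$ be the set of hash values that lie strictly below some $a_y$ in the same bin. If all $a_y$ lie in $A$, then none of the $N=n'-m$ keys of $X'\setminus W$ hashes into $D$.

Condition on $h|_W$. The other hash values are $\kappa'$-independent, where $\kappa'=\kappa-m$. We use truncated inclusion–exclusion, as in the analysis of min-wise hashing [3, 7]. Put $\rho=|D|/R$, and let $N'\le N$ be the largest integer with $N'\rho\le\kappa'/6$.

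By the Bonferroni inequalities of orders $\kappa'-1$ and $\kappa'$, the probability that $N'$ given keys all miss $D$ is at most
$$(1-\rho)^{N'}+\binom{N'}{\kappa'}\rho^{\kappa'}\le e^{-N\rho}+e^{1-\kappa'/6}+(e/6)^{\kappa'}\le e^{-N|D|/R}+e^{-\Omega(\kappa)}.$$

It remains to average $e^{-\theta|D|}$, where $\theta=N/R\le1$. Suppose that bin $b$ receives $m_b\ge1$ of the values $a_y$. Its contribution to $|D|$ is the maximum $H_b$ of $m_b$ uniform local values. Write these as integer parts of uniform reals in $[0,M)$. Then
$$\mathbb E\,e^{-\theta H_b}\le e\int_0^\infty e^{-\theta z}\,\frac{m_bz^{m_b-1}}{M^{m_b}}\,dz=e\,m_b!\,(k/N)^{m_b}.$$
Given the bins, these contributions are independent. Placing the $m$ values into bins one at a time shows that
$$\mathbb E\prod_bm_b!=\prod_{i=0}^{m-1}(1+i/k)\le(1+m/k)^m.$$
Hence $\mathbb E\,e^{-\theta|D|}\le(e(k+m)/N)^m$, and
$$\Pr[W\subseteq Z_{j,w}\mid g]\le\left(\frac{2e(k+m)}{n'-m}\right)^m+2^me^{-\Omega(\kappa)}.$$

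Since $k\le s/8$ and $e/4<0.7$, the first term is at most $(0.7s/n')^m$ for large $s$. Since $n'\le s^c$, we have $(0.05s/n')^m\ge e^{-O(\ln^3s)}$, which exceeds the second term. The sum is therefore at most $(0.75s/n')^m$. ∎

The term $j=1$ in (8) is zero. For $j\ge2$, let $Z=Z_{j,w}\cup\{x_j\}$ if $g$ is good, and $Z=\emptyset$ otherwise. Put $p_{x_j}=1$, and put $p_y=\min\{1,3s/(4n')\}$ for $y\in X'$. The sum of these numbers is at most $3s/4+1\le7s/8$.

By Lemma 7, condition (3) holds on $X'\cup\{x_j\}$ with $P^*=\emptyset$. The $j$-th event in (8) implies $\operatorname{del}(Z)\ge1$, so Proposition 6 bounds its probability by $O(s^{2-d})$. Using Fact B, $n\le s^c$ and $d\ge6c$, we conclude that
$$\Delta(S_h(X),S_f(X))\le o(s^{2-d/(2c)})+O(s^{c+2-d})=O(s^{2-d/(2c)}).\qquad∎$$

**Linear space in $k$ is necessary.** Let $|X|\ge k$. Under $f$, the expected number of empty bins is at most $k/e$. By Markov's inequality, at least $k/4$ bins are nonempty with probability at least $1/2$. Any particular sketch of this kind specifies at least $k/4$ hash values, so it has probability at most $R^{-k/4}$.

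A hash function described by $B$ bits produces at most $2^B$ different sketches of $X$. Its distance from $S_f(X)$ is thus at least $1/2-2^BR^{-k/4}$. Distance at most $1/4$ therefore requires $B\ge(k/4)\log_2R-2$.
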